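\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\eps{\varepsilon}
\def\Ent{\operatorname{Ent}}\def\tr{\operatorname{tr}}\def\dv{\operatorname{div}}
\def\<{\langle}\def\>{\rangle}

\title{\bf Approximations of McKean-Vlasov SDEs with Measurable Interaction in the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study non-degenerate McKean-Vlasov SDEs whose drift and \emph{diffusion} coefficients depend on the law through convolution with \emph{bounded measurable} kernels. We prove strong wellposedness and strong propagation of chaos with the optimal mean square rate $N^{-1}$ in every dimension. For the Euler-Maruyama particle scheme with stepsize $\delta$ we obtain the rate $N^{-1}+\delta^{1-\eta}$ for every $\eta>0$. These results hold up to a positive lifetime, which is infinite for piecewise continuous kernels and for symmetric pair interactions with a measurable covariance kernel. The main tool is a substitute for Girsanov's theorem: a dimension-free entropy inequality between It\^o processes with different diffusion coefficients, one of which has no regularity.
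\end{abstract}

\noindent AMS subject Classification: 60H10, 60K35, 65C30, 65C35.\\
Keywords: McKean-Vlasov SDE, propagation of chaos, measurable diffusion coefficient, relative entropy, optimal transport

\section{Introduction and Main Results}

A McKean-Vlasov SDE describes one particle out of infinitely many which interact through their empirical distribution. In McKean's theorem \cite{Mc}, the drift and the diffusion coefficient are both averages of Lipschitz kernels. Each particle in a system of size $N$ then stays within mean square distance $O(1/N)$ of a solution to the limit equation; see also \cite{SZ}. Simulation of the equation rests on this estimate, so one would like to know how much regularity it needs.

Bao and Huang \cite{BH} obtained strong rates for the particle system and its Euler-Maruyama (EM) scheme when the drift, or in dimension one the diffusion coefficient, is H\"older continuous. For interactions \emph{in the drift}, continuity is no longer required: see \cite{MV} for wellposedness, \cite{JW,L18,L23} for propagation of chaos, \cite{HRZ} for strong rates and \cite{CIP} for a scheme with distributional drift. In these results the noise does not depend on the law. Once the interaction enters the noise, the particle system and its limit are in general mutually singular on path space, and the time derivative of their relative entropy contains derivatives of the kernel. To our knowledge, all known rates in this case need a regular kernel or a special structure. H\"older continuous derivatives in the measure are assumed in \cite{CF}, smooth kernels in \cite{GGP}, and one-dimensional rank dependence in \cite{KS}. In this paper we recover McKean's rate with no local regularity of the kernels.

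We first fix notation. Let $\mathscr P_2(\R^d)$ be the set of probability measures with finite second moment, $\W_2$ the quadratic Wasserstein distance and $\Ent(\mu|\nu)$ the relative entropy. The law of $\xi$ is $\mathscr L_\xi$, and measures are identified with their densities. For matrices, $A:B=\tr(AB^*)$ and $\|A\|^2=A:A$. We write $f^r$ for the convolution of $f$ with a fixed smooth, compactly supported probability density rescaled to size $r$.

We consider the equation on $\R^d$
\begin{equation}\label{E}
\d X_t=b\big(X_t,G*\rho_t(X_t)\big)\d t+\sigma\big(X_t,K*\rho_t(X_t)\big)\d W_t,\qquad \rho_t=\mathscr L_{X_t},
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. A solution may live on any filtered probability space. It is called strong if it is adapted to the augmented filtration of $(X_0,W)$. We assume:
\begin{enumerate}
\item[{\bf(H)}] $K$ and $G$ are bounded Borel maps from $\R^d$ into Euclidean spaces. There are open convex sets $U_K$, $U_G$ containing the closed convex hulls of their ranges such that $\sigma\in C_b^3(\R^d\times U_K;\R^d\otimes\R^d)$ and $b\in C_b^3(\R^d\times U_G;\R^d)$. Moreover $\sigma\sigma^*\ge2\lambda I$ for some $\lambda>0$.
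\end{enumerate}
The choice $\sigma(x,m)=m$, $b(x,m)=m$ is McKean's model with translation invariant kernels. The initial law must not concentrate where $K$ oscillates, in the following sense.

\begin{defn}
A family $\mathscr M$ of probability measures, or a single measure, is \emph{admissible} if
$\lim_{r\downarrow0}\sup_{\mu\in\mathscr M}\sup_{x\in\R^d}\,(|K-K^r|*\mu)(x)=0$.
\end{defn}

If $K$ is uniformly continuous, every family is admissible. Suppose instead that
\begin{equation}\label{inf}
\lim_{h\to0}\ \sup_{x\in\R^d}\int_{|z-x|\le1}|K(z+h)-K(z)|\,\d z=0 .
\end{equation}
This restricts $K$ only at infinity: it holds for every bounded Borel $K$ which is periodic, or uniformly continuous outside a ball. For a density $\rho$ and $M>0$,
$$|K-K^r|*\rho(x)\le M\int_{|z-x|\le M}|K-K^r|\,\d z+2\|K\|_\infty\int_{\{\rho>M\}\cup\{|y|>M\}}\rho\,\d y .$$
So under \eqref{inf} \emph{every probability density is admissible}, as is every tight and uniformly integrable family of densities.

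A closed set $\Gamma$ is \emph{porous} if, for some $c>0$, every ball of radius $r\le1$ contains an open ball of radius $cr$ which misses $\Gamma$. Finite unions of Lipschitz graphs are porous. We call $K$ \emph{piecewise continuous} if there is a porous, possibly empty, set $\Gamma$ such that $K$ is uniformly continuous on $\{\operatorname{dist}(\cdot,\Gamma)\ge r\}$ for each $r>0$. No modulus of continuity is prescribed.

Our first result concerns wellposedness.

\begin{thm}\label{T1}
Assume {\bf(H)} and let $\rho_0\in\mathscr P_2(\R^d)$ be admissible. There exists $T^*\in(0,\infty]$ such that \eqref{E} has a strong solution on $[0,T^*)$, unique pathwise and in law on every $[0,T]$ with $T<T^*$. If $T^*<\infty$, then $\{\rho_t:t_0\le t<T^*\}$ is not admissible for any $t_0<T^*$. Moreover, $T^*=\infty$ in each of the following cases:
\begin{enumerate}
\item[(i)] $K$ is piecewise continuous;
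\item[(ii)] $K$ takes values in the symmetric matrices, is even and satisfies \eqref{inf}, and $\sigma\sigma^*(x,m)=2m$.
\end{enumerate}
\end{thm}

Weak existence for measurable kernels was proved in \cite{MV}, whose uniqueness results require the noise to be independent of the law. Law-dependent noise can destroy uniqueness; see \cite{BNP,Z} and Remark \ref{R} below.

Let $(X_0^i,W^i)_{1\le i\le N}$ be independent copies of $(X_0,W)$, and let $X^i$ be the corresponding strong solutions of \eqref{E}. For $\delta\in(0,1)$ put $t_\delta=\lfloor t/\delta\rfloor\delta$, and for $\delta=0$ put $t_\delta=t$. Consider
\begin{equation}\label{P}
\begin{split}
\d X^{\delta,i,N}_t={}&b\big(X^{\delta,i,N}_{t_\delta},G*\mu^{\delta,N}_{t_\delta}(X^{\delta,i,N}_{t_\delta})\big)\d t
+\sigma\big(X^{\delta,i,N}_{t_\delta},K*\mu^{\delta,N}_{t_\delta}(X^{\delta,i,N}_{t_\delta})\big)\d W^i_t,\\
X_0^{\delta,i,N}={}&X_0^i,\qquad \mu_t^{\delta,N}=\frac1N\sum_{j=1}^N\delta_{X_t^{\delta,j,N}} .
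\end{split}
\end{equation}
For $\delta>0$ this is the EM scheme. For $\delta=0$ it is the interacting particle system, which has a weak solution by \cite[Theorem 2.6.1]{K}. That solution is not known to be unique, and for general measurable diffusion matrices uniqueness in law fails \cite{N}. The next theorem, our main result, applies to \emph{every} weak solution.

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, let $T<T^*$ and $\eta\in(0,1)$. There is a constant $C$ such that, for all $N\ge1$ and $\delta\in[0,1)$,
\begin{equation}\label{M1}
\frac1N\sum_{i=1}^N\E\Big(\sup_{0\le t\le T}|X^i_t-X_t^{\delta,i,N}|^2\Big)\le C\Big(\frac1N+\delta^{1-\eta}\Big),
\end{equation}
and, for every bounded Borel function $f$,
\begin{equation}\label{M2}
\int_0^T\E|\mu_t^{\delta,N}(f)-\rho_t(f)|^2\,\d t\le C\|f\|_\infty^2\Big(\frac1N+\delta^{1-\eta}\Big).
\end{equation}
\end{thm}

The rate $1/N$ is optimal even for smooth kernels. Indeed, take $d=1$, $\delta=0$, $b=0$, $\sigma(x,m)=m$ and a non-constant $K\in C_b^\infty$ with $K\ge1$. By It\^o's isometry, $u(t)=\E|X_t^1-X_t^{0,1,N}|^2$ satisfies $u'\ge c/N-Cu$ on $[T/2,T]$ for $N\ge2$. Case (ii) of Theorem \ref{T1} gives the following global statement.

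\begin{cor}
Let $G:\R^d\to\R^d$ be bounded and Borel. Let $K$ be a bounded, Borel, even field of symmetric matrices satisfying $K\ge\lambda I$ and \eqref{inf}. For every initial density with finite second moment, the equation
$$\d X_t=G*\rho_t(X_t)\,\d t+\big(2K*\rho_t(X_t)\big)^{1/2}\d W_t$$
is strongly wellposed on $[0,\infty)$, and \eqref{M1}, \eqref{M2} hold for every $T>0$.
\end{cor}

The proofs rest on the following inequality. Its constants do not depend on the dimension, and the coefficients of $Y$ need no regularity.

\begin{thm}\label{T3}
Let $n\ge1$ and $\lambda,L,h>0$. Let $A$, $B$ be bounded Borel coefficients on $[0,h]\times\R^n$, with $A\ge\lambda I$ symmetric and
$$\|A(t,x)-A(t,y)\|\le L|x-y|,\qquad |B(t,x)-B(t,y)|\le L^2|x-y| .$$
Let $X$ be a diffusion with generator $A:\nabla^2+B\cdot\nabla$ whose laws $\nu_t\in\mathscr P_2(\R^n)$ have positive $C^2$ densities with $-\nabla^2\log\nu_t\le L^2I$. Let $\d Y_t=\beta_t\d t+\Sigma_t\d W_t$ be an It\^o process in $\R^n$ with bounded progressively measurable coefficients, $\alpha_t:=\frac12\Sigma_t\Sigma_t^*\ge\lambda I$, and laws $\mu_t\in\mathscr P_2(\R^n)$. Then, with $c=4+\lambda/2+3/\lambda$,
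\begin{equation}\label{KEY}
\begin{split}
&\W_2(\mu_h,\nu_h)^2+\lambda\int_0^h\Ent(\mu_t|\nu_t)\,\d t\\
&\le\e^{cL^2h}\Big\{\W_2(\mu_0,\nu_0)^2+3\,\E\int_0^h\Big(\frac{\|\alpha_t-A(t,Y_t)\|^2}{\lambda}+\frac{|\beta_t-B(t,Y_t)|^2}{L^2}\Big)\d t\Big\}.
\end{split}
\end{equation}
\end{thm}

The entropy has to be integrated in time, since $\mu_t$ may be singular at a given instant \cite{FK}. Earlier entropy bounds for different diffusion matrices involve their derivatives \cite{BRS}, or a weight which is not integrable at the terminal time \cite{EMZ}. Two ingredients of our proof are known: the dissipation of $\W_2^2$ studied in \cite{BGG} for equal constant diffusions, and the transport formula for the entropy \cite{CE}. The new point is that this dissipation absorbs an arbitrary measurable change of the diffusion matrix and still controls the entropy. A related use of transport, giving dimension-dependent integrability, appears in \cite{S}. The use of entropy to transfer a law of large numbers to the particles follows \cite{JW}.

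\begin{rem}\label{R}
(a) Some condition on $\rho_0$ is to be expected; compare \cite{Z}. Take $d=2$, $X_0=0$, and a smooth $\phi$, bounded above and below by positive constants, with $\phi(p)=\tan(\pi p/2)$ on $[1/4,3/4]$. The closely related equation
$\d X_t=\operatorname{diag}\big(\phi(\P(|X_t^{(1)}|>|X_t^{(2)}|)),1\big)\d W_t$
is solved by $(sW^{(1)},W^{(2)})$ for all $s$ near $1$.

(b) Outside cases (i) and (ii), we do not know whether $T^*$ can be finite. All the irregularity in {\bf(H)} is in the kernels. Coefficients which are only H\"older continuous in their first argument, as in \cite{BH}, are not covered.
\end{rem}

Section \ref{S2} proves Theorem \ref{T3}. Section \ref{S3} constructs a regular solution, proves a stability estimate around it and deduces Theorem \ref{T1}. Section \ref{S4} applies that estimate to \eqref{P}.

\section{Proof of Theorem \ref{T3}}\label{S2}

We use two facts from optimal transport.
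\begin{enumerate}
\item[(O1)] If $\mu,\nu\in\mathscr P_2(\R^n)$ have smooth positive densities, the optimal map $S$ from $\mu$ to $\nu$ is a $C^1$ diffeomorphism of $\R^n$, $\nabla S$ is symmetric and positive definite, and $S^{-1}$ is optimal from $\nu$ to $\mu$; see \cite{CEF}.
\item[(O2)] Let two curves of such measures solve $\partial_t\mu+\dv(v\mu)=0$ and $\partial_t\nu+\dv(\bar v\nu)=0$, where $v,\bar v$ are bounded and Lipschitz in $x$ uniformly in $t$. Then $w(t)=\W_2(\mu_t,\nu_t)^2$ is absolutely continuous, and $w'=2\E\<v(U)-\bar v(V),U-V\>$ a.e., where $(U,V)$ is the optimal coupling at time $t$; see \cite[Theorem 23.9]{V}.
\end{enumerate}
The absorption mentioned above comes from an elementary matrix inequality.

\begin{lem}\label{L1}
For symmetric matrices $a,\bar a\ge\lambda I$ and $J>0$,
$$a:(J-I)+\bar a:(J^{-1}-I)\ge\frac\lambda2\tr(J+J^{-1}-2I)-\frac1{2\lambda}\|a-\bar a\|^2 .$$
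\end{lem}

\begin{proof}
In an orthonormal eigenbasis of $J$, the left side involves only the diagonal entries of $a$ and $\bar a$, which are at least $\lambda$. So it suffices to treat scalars. By symmetry we may assume $J\ge1$. Put $D=J+J^{-1}-2$. Then $(1-J^{-1})^2\le D$, and the left side equals
$$aD+(a-\bar a)(1-J^{-1})\ge\lambda D-|a-\bar a|\sqrt D\ge\frac\lambda2D-\frac{(a-\bar a)^2}{2\lambda}.\qedhere$$
\end{proof}

In any dimension, let $\kappa$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, and let $\kappa_r$ be the density of $r\xi$ when $\xi$ has density $\kappa$. Each derivative of $\kappa$ is bounded by a multiple of $\kappa$, and
\begin{equation}\label{kap}
\kappa_r(x+z)\le\e^{|z|/r}\kappa_r(x).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
\emph{Step 1: smoothing.} Let $\xi$ have density $\kappa$ and be independent of everything else. Fix $r>0$, and let $\hat\mu_t$, $\hat\nu_t$ be the laws of $Y_t+r\xi$, $X_t+r\xi$. They have smooth positive densities. Set
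$$\hat\alpha(t,x)=\E(\alpha_t\,|\,Y_t+r\xi=x),\qquad \hat A(t,x)=\E\big(A(t,X_t)\,|\,X_t+r\xi=x\big),$$
and define $\hat\beta$, $\hat B$ in the same way. Then $\hat\alpha,\hat A\ge\lambda I$. Since $\hat\alpha\hat\mu_t=\E[\alpha_t\kappa_r(\cdot-Y_t)]$, each spatial derivative of $\hat\alpha\hat\mu_t$ is bounded by a constant times $\hat\mu_t$. The same holds for $\hat\mu_t$ and $\hat\beta\hat\mu_t$, and likewise for $\hat\nu_t$. By It\^o's formula, (O2) applies with
$$v=\hat\beta-\dv(\hat\alpha\hat\mu)/\hat\mu,\qquad \bar v=\hat B-\dv(\hat A\hat\nu)/\hat\nu .$$
For each $z$, the function $y\mapsto\nu_t(y-z)\e^{L^2|y|^2/2}$ is log-convex. Mixtures of log-convex functions are log-convex, so $\Phi:=-\log\hat\nu_t$ satisfies $\nabla^2\Phi\le L^2I$.

\emph{Step 2: dissipation.} Fix $t$. Let $S$ be the optimal map from $\hat\mu_t$ to $\hat\nu_t$, let $U$ have law $\hat\mu_t$, and put $V=S(U)$, $J=\nabla S(U)$. If $F$ is a $C^1$ field of positive semidefinite matrices with $\|F\|+|\dv F|\le C\hat\mu_t$, then
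\begin{equation}\label{ibp}
-\int\<\dv F,S(x)-x\>\,\d x=\int F:(\nabla S-I)\,\d x,
\end{equation}
and both sides are finite. To see this, insert a radially non-increasing cutoff $\chi(x/R)$ and let $R\to\infty$, using $S\in L^2(\hat\mu_t)$, $F:\nabla S\ge0$ and monotone convergence. The same formula holds for $S^{-1}$ and $\hat\nu_t$. Write $w=\W_2(\hat\mu_t,\hat\nu_t)^2$ and $D=\E\tr(J+J^{-1}-2I)$. By (O2), \eqref{ibp} and Lemma \ref{L1},
\begin{equation}\label{dis}
\begin{split}
w'&=2\E\<\hat\beta(U)-\hat B(V),U-V\>-2\E\big[\hat\alpha(U):(J-I)+\hat A(V):(J^{-1}-I)\big]\\
&\le L^2w+L^{-2}\E|\hat\beta(U)-\hat B(V)|^2+\lambda^{-1}\E\|\hat\alpha(U)-\hat A(V)\|^2-\lambda D .
\end{split}
\end{equation}

\emph{Step 3: entropy.} The change of variables formula gives $\hat\mu_t(U)=\hat\nu_t(V)\det J$. Hence
$$\log\frac{\hat\mu_t}{\hat\nu_t}(U)=\log\det J+\Phi(U)-\Phi(V)\le\tr(J-I)+\<\nabla\Phi(V),U-V\>+\frac{L^2}2|U-V|^2 .$$
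Formula \eqref{ibp} for $S^{-1}$ and $F=\hat\nu_tI$ reads $\E\<\nabla\Phi(V),U-V\>=\E\tr(J^{-1}-I)$. Therefore
\begin{equation}\label{ent}
\Ent(\hat\mu_t|\hat\nu_t)\le D+L^2w/2 .
\end{equation}

\emph{Step 4: conclusion.} Insert $A(t,U)$ and $A(t,V)$ between $\hat\alpha(U)$ and $\hat A(V)$. The conditional Jensen inequality yields
$$\E\|\hat\alpha(U)-\hat A(V)\|^2\le3\E\|\alpha_t-A(t,Y_t+r\xi)\|^2+3L^2w+3L^2r^2\E|\xi|^2 .$$
The drifts obey the same bound with $L^4$ in place of $L^2$. With \eqref{dis} and \eqref{ent}, this gives
$$w'+\lambda\Ent(\hat\mu_t|\hat\nu_t)\le cL^2w+3\E\Big(\frac{\|\alpha_t-A(t,Y_t)\|^2}\lambda+\frac{|\beta_t-B(t,Y_t)|^2}{L^2}\Big)+o(1)$$
as $r\downarrow0$, uniformly in $t$. Apply Gronwall's inequality and let $r\downarrow0$. Lower semicontinuity of the entropy and Fatou's lemma give \eqref{KEY}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We measure regularity at scale $\ell$ by
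$$\|f\|_{\ell,y}=\|f(y+\ell\,\cdot)\|_{C^{2,1/2}(B_1)},\qquad \|f\|_\ell=\sup_y\|f\|_{\ell,y},$$
where $B_1$ is the unit ball. These norms increase with $\ell$. For fixed $M$, $\|f\|_{M\ell,y}$ is bounded by a constant times a finite sum of terms $\|f\|_{\ell,y+\ell z}$. By Minkowski's inequality,
\begin{equation}\label{conv}
\|\rho\|_{\ell,y}\le h(y)\ \text{ for all }y\quad\Longrightarrow\quad\|f*\rho\|_\ell\le\big\||f|*h\big\|_\infty .
\end{equation}
Let $g_h$ be the centered Gaussian density with covariance $hI$. We have $g_{C\ell^2}\le C'\kappa_\ell$ and, by \eqref{kap}, $g_h*\kappa_\ell\le C'\kappa_\ell$ for $h\le C\ell^2$.

The next lemma is known. After scaling to $\ell=1$, it consists of the two-sided Gaussian bounds \cite[Theorem 1.2]{MPZ} and the interior Schauder estimate in the space variable \cite{Br}, applied to the forward equation. Neither needs regularity in time.

\begin{lem}\label{L2}
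Let $\ell^2/2\le t-s\le2\ell^2$. Let $A,B$ be Borel on $[s,t]\times\R^d$, with $A\ge\lambda I$ symmetric and $\|A(u,\cdot)\|_\ell+\ell\|B(u,\cdot)\|_\ell\le M$. Then the diffusion generated by $A:\nabla^2+B\cdot\nabla$ has a transition density $p$ with
$$\|p(s,x;t,\cdot)\|_{\ell,y}\le Cg_{C\ell^2}(x-y),\qquad p(s,x;t,y)\ge C^{-1}\ell^{-d}\ \text{ if }|x-y|\le\ell,$$
where $C$ depends only on $d,\lambda,M$.
\end{lem}

We call a solution of \eqref{E} \emph{regular on $[0,T]$} if there are $C_0\ge1$ and an admissible family of probability densities $(h_t)_{0<t\le T}$ such that
\begin{equation}\label{reg}
\|\rho_t\|_{\sqrt t,y}\le C_0h_t(y),\qquad 0<t\le T,\ y\in\R^d .
\end{equation}
Regular solutions exist for a short time.

\begin{lem}\label{L3}
For every admissible $\mathscr M\subset\mathscr P_2(\R^d)$ there is $\tau_0>0$ such that \eqref{E} has a regular solution on $[0,\tau_0]$ for each $\rho_0\in\mathscr M$.
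\end{lem}

\begin{proof}
Replace $K,G$ by $K_n=K^{1/n}$, $G_n=G^{1/n}$. The resulting Lipschitz equation has a solution $X^n$, with laws $\rho^n_t$. The function
$$\Lambda_n(t)=\|K_n*\rho_t^n\|_{\sqrt t}+t^{1/6}\|G_n*\rho^n_t\|_{\sqrt t}$$
is continuous on $(0,1]$, and $\limsup_{t\downarrow0}\Lambda_n(t)\le\|K\|_\infty$. Suppose that $\Lambda_n\le\|K\|_\infty+2$ on $(0,t]$. For $\phi\in C_b^3$ and bounded $\ell$ we have $\|\phi(\cdot,m(\cdot))\|_\ell\le C(1+\|m\|_\ell)^3$. So Lemma \ref{L2} applies on $[t/2,t]$ with $\ell=\sqrt t$ and with $M$ depending only on the data in {\bf(H)}. Using \eqref{kap} and $\E(\e^{|X^n_{t/2}-X_0|/\ell}|X_0)\le C$, we obtain
\begin{equation}\label{loc}
\|\rho^n_t\|_{\ell,y}\le C\E\kappa_\ell(y-X^n_{t/2})\le C\rho_0*\kappa_\ell(y).
\end{equation}
Split $K=K^r+(K-K^r)$ and mollify both parts. By \eqref{conv} and \eqref{loc},
$$\Lambda_n(t)\le\|K\|_\infty+C_r\sqrt t+C\big\||K-K^r|*\rho_0\big\|_\infty+Ct^{1/6}.$$
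Choose $r$, and then $\tau_0\le1$, so that the right side is at most $\|K\|_\infty+1$ for all $t\le\tau_0$ and $\rho_0\in\mathscr M$. By continuity of $\Lambda_n$, \eqref{loc} holds on all of $(0,\tau_0]$, uniformly in $n$.

The processes $X^n$ are tight. Along a subsequence converging in law, \eqref{loc} gives $\rho_t^n\to\rho_t$ in $L^1$ for each $t>0$. Thus $K_n*\rho_t^n\to K*\rho_t$ and $G_n*\rho^n_t\to G*\rho_t$ uniformly in $x$, and the limit solves the martingale problem for \eqref{E}. It satisfies \eqref{reg} with the admissible family $h_t=\rho_0*\kappa_{\sqrt t}$.
\end{proof}

We cannot apply Theorem \ref{T3} with $\nu_t=\rho_t^{\otimes N}$, because $\nabla^2\log\rho_t$ is not controlled where $\rho_t$ is small. We therefore replace about half of the particles by independent ones with heavier tails. Given a random vector $Y=(Y^1,\dots,Y^N)$ and a law $\pi'$ on $\R^d$, take $V^i$ with law $\pi'$ and fair coins $\zeta_i\in\{0,1\}$, all independent of each other and of $Y$. The \emph{mixture of $Y$ with $\pi'$} is the vector $Z$ with $Z^i=\zeta_iY^i+(1-\zeta_i)V^i$. Its entropy controls the fluctuations of $Y$, with a small constant if the kernel is small in mean.

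\begin{lem}\label{L4}
For $\eps\in(0,1)$, $M\ge1$ and $m\ge1$ there is $\eps'\in(0,\eps]$ with the following property. Let $Z$ be the mixture of $Y$ with $\pi'$, let $\rho$ be a law on $\R^d$, and put
$$\pi=\tfrac12(\rho+\pi'),\qquad H=\Ent(\mathscr L_Z|\pi^{\otimes N}),\qquad \mu^N=\frac1N\sum_j\delta_{Y^j}.$$
If $R:\R^d\to\R^m$ is Borel, $|R|\le M$ and $|R|*\pi\le\eps'$, then
\begin{equation}\label{LLN}
\sum_{i=1}^N\E|R*(\mu^N-\rho)(Y^i)|^2\le\eps H+9M^2 .
\end{equation}
Moreover, $N\E|\mu^N(f)-\rho(f)|^2\le16\|f\|_\infty^2(H+1)$ for every bounded Borel $f$.
\end{lem}

\begin{proof}
Let $\gamma=\eps/(64m)$ and $s_*=4M/\gamma$. Let $\xi$ be a real random variable with $|\xi|\le M$ and $\E|\xi|\le\eps'$. Then $\E\e^{s(\xi-\E\xi)}$ is at most $\e^{2M|s|}$ for all $s$, and at most $1+\frac12s^2\e^{2Ms_*}M\eps'$ for $|s|\le s_*$. For small $\eps'$ it is therefore at most $\e^{\gamma s^2/2}$ for all $s\in\R$.

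Put $\Delta_i(z)=N^{-1/2}\sum_{j\ne i}\{R(z^i-z^j)-R*\pi(z^i)\}$. Conditioning on $z^i$, we see that each coordinate $\Delta$ of $\Delta_i$ satisfies $\int\e^{s\Delta}\d\pi^{\otimes N}\le\e^{\gamma s^2/2}$. Integration against a Gaussian law in $s$ gives $\int\e^{\Delta^2/(4\gamma)}\d\pi^{\otimes N}\le\sqrt2$. The entropy inequality $\E\phi(Z)\le H+\log\int\e^\phi\d\pi^{\otimes N}$ now yields
$$\E|\Delta_i(Z)|^2\le4m\gamma(H+1).$$
On the other hand,
$$\E\big(\Delta_i(Z)\,\big|\,Y,\ \zeta_i=1\big)=\frac1{2\sqrt N}\sum_{j\ne i}\{R(Y^i-Y^j)-R*\rho(Y^i)\}.$$
Apply Jensen's inequality and restore the terms $j=i$. The left side of \eqref{LLN} is then at most $16N^{-1}\sum_i\E|\Delta_i(Z)|^2+8M^2$, which proves \eqref{LLN}. The last assertion follows in the same way from $\Delta=N^{-1/2}\sum_j\{f(z^j)-\pi(f)\}$, with $\gamma=\|f\|_\infty^2$ by Hoeffding's lemma.
\end{proof}

We now set up the stability estimate. Fix a regular solution on $[0,T]$ and $\eta\in(0,1)$. From here on, $C$ may depend on these and on the data in {\bf(H)}. It does not depend on $N$, $\delta$ or the parameters $\eps,r,\theta,\tau$ chosen below. Constants which may depend on those four parameters are written $C_\eps$. Put
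$$\bar\sigma(t,x)=\sigma(x,K*\rho_t(x)),\qquad \bar b(t,x)=b(x,G*\rho_t(x)),\qquad A=\tfrac12\bar\sigma\bar\sigma^* .$$
By \eqref{conv}, \eqref{reg} and the Fokker-Planck equation,
\begin{equation}\label{bds}
\|K*\rho_t\|_{\sqrt t}+\|G*\rho_t\|_{\sqrt t}+\|A(t)\|_{\sqrt t}+\|\bar b(t)\|_{\sqrt t}+\sqrt t\,\|\nabla\rho_t\|_{L^1}+t\|\partial_t\rho_t\|_{L^1}\le C .
\end{equation}
We refer to $\d X_t=\bar b(t,X_t)\d t+\bar\sigma(t,X_t)\d W_t$ as the \emph{frozen equation}.

For $0<\tau\le\min\{1,T/2\}$, define a length scale and a weight by
$$\ell(t)=\sqrt{t\wedge\tau},\qquad \omega(t)=\exp\Big(-\eta\int_\tau^t\ell(u)^{-2}\d u\Big).$$
Thus $\omega(t)=(t/\tau)^{-\eta}$ for $t\le\tau$. Let $s_j=2^j\tau$ for $j\le0$ and $s_j=(j+1)\tau$ for $j\ge0$, so that $s_{j+1}-s_j=\ell(s_j)^2$. Put $I_j=[s_j,s_{j+1})\cap(0,T]$, and consider only non-empty blocks. Set
$$s_j^-=s_j-\ell(s_j)^2/2,\qquad q_j=\rho_{s_j^-}*\kappa_{\ell(s_j)} .$$
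For $t\in I_j$, let $\pi'_t$ be the law at time $t$ of the frozen equation started from $q_j$ at time $s_j^-$. Then $\pi_t=\frac12(\rho_t+\pi_t')$ is the law of the same equation started from $\frac12(\rho_{s_j^-}+q_j)$. Lemma \ref{L2}, \eqref{bds} and \eqref{kap} give
\begin{equation}\label{pi}
\|\pi_t\|_{\ell(s_j),y}\le Cq_j(y),\quad q_j\le C\pi_t,\quad\text{hence}\quad-\nabla^2\log\pi_t\le C\ell(s_j)^{-2}I .
\end{equation}
Let $C_1\ge1$ be larger than the first constant in \eqref{pi} and the first constant in \eqref{step} below. Neither depends on $\tau$.

Given $\eps\in(0,1)$, take $\eps'$ from Lemma \ref{L4} with $M=1+2\|K\|_\infty+\|G\|_\infty$. By admissibility we can choose $r,\theta\in(0,1)$ so that
$$R:=(K-K^r,\theta G)\quad\text{satisfies}\quad\sup_{0<t\le T}\big\||R|*h_t\big\|_\infty\le\frac{\eps'}{C_0C_1}.$$
Then $|R|*\pi\le\eps'$ for every density $\pi\le C_1q_j$. Finally, set
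$$\tau=\min\big\{T/2,\ \eps^2\theta^2(1+\|\nabla K^r\|_\infty^2)^{-1}\big\}.$$
By \eqref{conv}, $|\nabla K*\rho_t|\le\|\nabla K^r\|_\infty+\eps'/\sqrt t\le2\eps/\ell(t)$. Together with \eqref{bds}, this shows that
\begin{equation}\label{lip}
\|\nabla\bar\sigma(t)\|_\infty^2+\|\nabla\bar b(t)\|_\infty+\|\nabla K^r\|_\infty^2+\theta^{-2}\le C\eps\,\ell(t)^{-2}.
\end{equation}
The mean square distance $u$ between two solutions of the frozen equation with the same data therefore satisfies $u'\le C\eps u/\ell^2$ and $u(t)\le Ct$. For small $\eps$ this forces $u=0$, as in Nagumo's criterion. By the Yamada-Watanabe theorem, the frozen equation with initial law $\rho_0$ has a unique strong solution. Its laws are $\rho_t$, so it solves \eqref{E}.

Let $(X_0^i,W^i)_{i\le N}$ be independent copies of $(X_0,W)$ on a common filtered space, and let $X^i$ solve the frozen equation with these data. Consider any system
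\begin{equation}\label{Y}
\d Y_t^i=\beta_t^i\d t+\Sigma_t^i\d W_t^i,\qquad Y_0^i=X_0^i,\qquad \mu^N_t=\frac1N\sum_j\delta_{Y^j_t},
\end{equation}
whose coefficients are progressively measurable with values in the ranges of $b$ and $\sigma$. Let $Z_t$ be the mixture of $Y_t$ with $\pi_t'$, and define
\begin{align*}
w(t)&=\sum_i\E|Y^i_t-X^i_t|^2,\qquad H(t)=\Ent(\mathscr L_{Z_t}|\pi_t^{\otimes N}),\\
Q(t)&=\sum_i\E\big\{\|\Sigma^i_t-\bar\sigma(t,Y^i_t)\|^2+\theta^2|\beta_t^i-\bar b(t,Y_t^i)|^2\big\},\\
F(t)&=\sum_i\E\big\{|K*(\mu_t^N-\rho_t)(Y^i_t)|^2+\theta^2|G*(\mu^N_t-\rho_t)(Y_t^i)|^2\big\}.
\end{align*}
The following lemma relates these four quantities.

\begin{lem}\label{L5}
For all sufficiently small $\eps$, every system \eqref{Y} satisfies
\begin{align}
\int_0^T\Big(\frac w{\ell^2}+H\Big)\omega\,\d t&\le C\int_0^TQ\,\omega\,\d t,\label{a}\\
F(t)&\le C\eps\Big(H(t)+\frac{w(t)}{\ell(t)^2}\Big)+C,\label{b}\\
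\sum_i\E\Big(\sup_{t\le T}|Y^i_t-X^i_t|^2\Big)&\le C_\eps\int_0^TQ\,\omega\,\d t.\label{c}
\end{align}
In particular, if $Q\le C(F+1)$, then $\int_0^TQ\,\omega\,\d t\le C_\eps$ for small $\eps$.
\end{lem}

\begin{proof}
It\^o's formula and \eqref{lip} give
\begin{equation}\label{w}
w'\le C\eps\,w/\ell^2+2Q .
\end{equation}
We have $\omega'=-\eta\omega/\ell^2$, and $w(t)\omega(t)\to0$ as $t\downarrow0$ because $w(t)\le CNt$. If $C\eps\le\eta/2$, multiplying \eqref{w} by $\omega$ and integrating proves the part of \eqref{a} which concerns $w$. Then \eqref{c} follows from Doob's inequality, \eqref{bds} and $\omega\ge\omega(T)$.

To bound $H$, fix a block $I_j$. Realize $Z_t$, $t\in I_j$, with the same coins for all $t$ and with $V^i$ independent solutions of the frozen equation. Then $Z$ is an It\^o process in $\R^{Nd}$. We compare it with $N$ independent solutions of the frozen equation, whose joint law is $\pi_t^{\otimes N}$. The reference diffusion matrix is $\operatorname{diag}(A(t,x^1),\dots,A(t,x^N))$. Its Lipschitz constant in the Hilbert-Schmidt norm is that of $A$. By \eqref{bds} and \eqref{pi}, Theorem \ref{T3} thus applies with $L=C/\ell(s_j)$ and $L^2h\le C$, for all $N$.

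Replacing $Y$ by $X$ in the mixture produces a vector with law $\pi_t^{\otimes N}$. Hence the initial $\W_2^2$-distance is at most $w(s_j)$. Only the coordinates with $\zeta_i=1$ contribute to the integral on the right of \eqref{KEY}, and $\ell^2\le\theta^2$. Therefore
$$\int_{I_j}H\,\d t\le Cw(s_j)+C\int_{I_j}Q\,\d t\le C\int_{I_{j-1}\cup I_j}\Big(\frac w{\ell^2}+Q\Big)\d t .$$
For the second inequality, integrate \eqref{w} from $u$ to $s_j$ and average over $u\in I_{j-1}$. The weight $\omega$ varies by a bounded factor on $I_{j-1}\cup I_j$. Summing over $j$ completes the proof of \eqref{a}.

For \eqref{b}, write $(K,\theta G)=(K^r,0)+R$. Since $K^r$ is Lipschitz and the $X^i_t$ are independent with law $\rho_t$, \eqref{lip} gives
\begin{equation}\label{sm}
\sum_i\E|K^r*(\mu_t^N-\rho_t)(Y_t^i)|^2\le C\|\nabla K^r\|_\infty^2w(t)+C\le C\eps\,\frac{w(t)}{\ell(t)^2}+C .
\end{equation}
The contribution of $R$ is bounded by \eqref{LLN}, because $\pi_t\le C_1q_j$. This proves \eqref{b}.

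If $Q\le C(F+1)$, then \eqref{a} and \eqref{b} yield $\int Q\omega\le C\eps\int Q\omega+C\int\omega$. These integrals are finite, since $Q\le CN$ and $\eta<1$. The last assertion follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
\emph{Uniqueness.} Suppose that a regular solution exists on $[0,T]$. We saw above that it can be realized as a strong solution $X$. Let $Y$ be any solution of \eqref{E} with the same initial law, and let $Y^1,\dots,Y^N$ be independent copies of it, each with its own Brownian motion. By independence,
$$\sum_i\E|K*(\mu_t^N-\mathscr L_{Y_t})(Y^i_t)|^2\le C,$$
and likewise for $G$. Hence $Q\le C(F+1)$. Lemma \ref{L5} gives $N\E\sup_{t\le T}|Y_t-X_t|^2\le C_\eps$ for every $N$, where $X$ has the same data as $Y$. Thus $Y=X$, which proves uniqueness pathwise and in law.

\emph{Lifetime.} Let $T^*$ be the supremum of all $T$ for which a regular solution exists on $[0,T]$. By Lemma \ref{L3}, $T^*>0$. Suppose that $T^*<\infty$ and that $\{\rho_t:t_0\le t<T^*\}$ is admissible. Take $\tau_0$ from Lemma \ref{L3} for this family, choose $s\in[t_0,T^*)$ with $s+\tau_0>T^*$, and restart the equation from $X_s$. Fix $T'\in(s,T^*)$. By uniqueness, the extended solution is regular on $[0,T']$. On $[T',s+\tau_0]$ the scales $\sqrt{t-s}$ and $\sqrt t$ are comparable, so \eqref{reg} holds there too, with $h_t$ an average of finitely many translates of the density given by Lemma \ref{L3}. Finite unions of admissible families are admissible. The solution is thus regular on $[0,s+\tau_0]$, a contradiction.

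It remains to show that in cases (i) and (ii) the family $\{\rho_t:t_0\le t<T^*\}$ is admissible whenever $0<t_0<T^*<\infty$. Since its coefficients are bounded, $X$ extends to $[0,T^*]$ as an It\^o process.

\emph{Case} (i). We first show that $\rho_t(\Gamma')=0$ for every porous closed set $\Gamma'$ and every $t\in(0,T^*]$. For $s<t$ close to $t$, there is a ball of radius $c\sqrt{t-s}$ within distance $\sqrt{t-s}$ of $X_s$ which misses $\Gamma'$. By scaling and the support theorem for uniformly elliptic It\^o processes with bounded coefficients \cite[Theorem I.8.5]{Ba}, $X_t$ lies in this ball with conditional probability at least some $c'>0$ independent of $s$. Letting $s\uparrow t$, L\'evy's zero-one law gives $X_t\notin\Gamma'$ a.s.

Next, we claim that
$$\lim_{u\downarrow0}\ \sup_{t_0\le t\le T^*}\ \sup_x\ \P\big(\operatorname{dist}(X_t,x-\Gamma)\le u\big)=0 .$$
Otherwise these probabilities stay above some $c''>0$ along sequences $u_n\to0$, $t_n\to t$ and $x_n$. A subsequence of the closed sets $x_n-\Gamma$ converges in the Kuratowski sense to a closed set $\Gamma'$, which is again porous. Continuity of $X$ gives $\rho_t(\Gamma')\ge c''$, a contradiction. As $K^r\to K$ uniformly outside each neighborhood $\{\operatorname{dist}(\cdot,\Gamma)\le u\}$, the claim implies admissibility.

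\emph{Case} (ii). We use the symmetrization familiar from the $H$-theorem for the Landau equation. Here $A=K*\rho_t\ge\lambda I$ and $K\ge\lambda I$. Put $\psi=\nabla\rho_t/\rho_t$ and $\mathcal I=\int|\psi|^2\rho_t$. Test the Fokker-Planck equation with $\log(\rho_t+u)$ and let $u\downarrow0$. By \eqref{reg}, monotone convergence and dominated convergence, $\mathcal I$ is locally integrable on $(0,T^*)$, and in integrated form
\begin{align*}
\frac{\d}{\d t}\int\rho_t\log\rho_t&=-\iint\<K(x-y)\psi(x),\psi(x)+\psi(y)\>\rho_t(\d x)\rho_t(\d y)+\int\<\bar b,\psi\>\rho_t\\
&=-\frac12\iint\big|K(x-y)^{1/2}(\psi(x)+\psi(y))\big|^2\rho_t(\d x)\rho_t(\d y)+\int\<\bar b,\psi\>\rho_t\\
&\le-\lambda\mathcal I+\|b\|_\infty\sqrt{\mathcal I}\le\|b\|_\infty^2/(4\lambda).
\end{align*}
The second line uses that $K$ is even, and the third that $\int\psi\rho_t=0$. So the entropy and the second moment of $\rho_t$ are bounded on $[t_0,T^*)$. The family is then tight and uniformly integrable, hence admissible by \eqref{inf}.
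\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

For $T<T^*$ the solution is regular on $[0,T]$. We keep the notation of Section \ref{S3} and take $Y^i=X^{\delta,i,N}$ in \eqref{Y}. The EM scheme evaluates $K$ at grid times, whereas \eqref{a} controls the entropy only on average in time. To bridge this gap we use the Gaussian kernel $P=P_{u,h}$ which moves $x$ to a normal law with mean $x+h\bar b(u,x)$ and covariance $2hA(u,x)$.

\begin{lem}\label{L6}
If $u\in I_j$ and $0<h\le\ell(u)^2$, then
\begin{equation}\label{step}
\pi_uP\le Cq_j,\qquad\|\rho_uP-\rho_u\|_{L^1}\le C\sqrt h/\ell(u),
\end{equation}
where $C$ does not depend on $\tau$.
\end{lem}

\begin{proof}
The density of $P$ satisfies $P(x,y)\le Cg_{Ch}(x-y)$. With \eqref{pi} and \eqref{kap}, this proves the first bound. Let $P^0(x,y)$ be the centered Gaussian density with covariance $2hA(u,y)$, evaluated at $y-x$. By \eqref{bds}, $A(u,\cdot)$ has Lipschitz constant at most $C/\ell(u)$, and so
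$$|P-P^0|(x,y)\le C\sqrt h\,\ell(u)^{-1}g_{Ch}(x-y).$$
Since $\int P^0(x,y)\d x=1$, it follows that
$$\|\rho_uP-\rho_u\|_{L^1}\le\frac{C\sqrt h}{\ell(u)}+C\iint|\rho_u(x)-\rho_u(y)|g_{Ch}(x-y)\,\d x\d y .$$
The last term is at most $C\sqrt h\,\|\nabla\rho_u\|_{L^1}$, and \eqref{bds} finishes the proof.
\end{proof}

The next lemma bounds the error of the coefficients by quantities taken one step earlier.

\begin{lem}\label{L7}
If $0<\delta\le\tau$ and $\delta\le u\le T-\delta$, then
\begin{equation}\label{EM}
Q(u+\delta)\le C\eps\Big(H(u)+Q(u)+\frac{w(u)}{\ell(u)^2}\Big)+C\Big(1+\frac{N\delta}{\ell(u)^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $t=(u+\delta)_\delta$, $h=t-u\in(0,\delta]$ and $\ell=\ell(u)$, so that $\delta\le\ell^2$. The coefficients of the scheme at time $u+\delta$ are evaluated at $Y_t$. By \eqref{bds},
$$\E|K*\rho_{u+\delta}(Y^i_{u+\delta})-K*\rho_t(Y^i_t)|^2\le C\delta/\ell^2,$$
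and the same holds for $G$. Hence
\begin{equation}\label{QF}
Q(u+\delta)\le CF(t)+CN\delta/\ell^2 .
\end{equation}

Let $\hat Z$ be obtained from $Z_u$ by replacing $Y^i_u$ with $Y^i_t$ and moving each $V^i_u$ independently by $P=P_{u,h}$. Then $\hat Z$ is the mixture of $Y_t$ with $\pi_u'P$. The coefficients of the scheme are constant on $[u,t)$. Given the past at time $u$, the $Y^i_t$ are therefore independent Gaussians with means $Y^i_u+h\beta_u^i$ and covariances $h\Sigma_u^i(\Sigma_u^i)^*$. By boundedness and ellipticity, the relative entropy of the $i$-th one with respect to $P(Y_u^i,\cdot)$ is at most
$$C\big\{\|\Sigma_u^i-\bar\sigma(u,Y_u^i)\|^2+h|\beta_u^i-\bar b(u,Y^i_u)|^2\big\}.$$
Since $h\le\theta^2$, the chain rule and convexity of the entropy give
$$\Ent\big(\mathscr L_{\hat Z}\,\big|\,(\pi_uP)^{\otimes N}\big)\le H(u)+CQ(u).$$
By \eqref{step} and the choice of $C_1$, Lemma \ref{L4} applies with $\rho=\rho_uP$. Also $\|\rho_uP-\rho_t\|_{L^1}\le C\sqrt\delta/\ell$, by \eqref{step} and \eqref{bds}. Consequently,
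$$\sum_i\E|R*(\mu^N_t-\rho_t)(Y^i_t)|^2\le C\eps\big(H(u)+Q(u)\big)+C+CN\delta/\ell^2 .$$
The contribution of $K^r$ to $F(t)$ is bounded by \eqref{sm}, in which $w(t)\le2w(u)+CN\delta$ and $\ell(t)\ge\ell$. Inserting both bounds in \eqref{QF} proves \eqref{EM}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We claim that, for a fixed small $\eps$ and all $\delta\in[0,\tau]$,
\begin{equation}\label{fin}
\int_0^TQ\,\omega\,\d t\le C_\eps(1+N\delta^{1-\eta}).
\end{equation}
If $\delta=0$, then $Q\le CF$ by {\bf(H)}, and \eqref{fin} is the last assertion of Lemma \ref{L5}. Let $0<\delta\le\tau$. Since $Q\le CN$ and $\omega$ is decreasing, \eqref{EM} and \eqref{a} give
\begin{align*}
\int_0^TQ\,\omega\,\d t&\le CN\int_0^{2\delta}\omega\,\d t+\int_\delta^{T-\delta}Q(u+\delta)\,\omega(u)\,\d u\\
&\le C\eps\int_0^TQ\,\omega\,\d t+C\int_0^T\omega\,\d t+CN\int_0^{2\delta}\omega\,\d t+CN\delta\int_\delta^T\frac{\omega}{\ell^2}\,\d t .
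\end{align*}
The last two terms are at most $C_\eps N\delta^{1-\eta}$. Fixing $\eps$ with $C\eps\le1/2$ proves \eqref{fin}.

Now \eqref{M1} follows from \eqref{c} and \eqref{fin}. By \eqref{a}, \eqref{fin} and $\omega\ge\omega(T)$, we also have $\int_0^TH\,\d t\le C_\eps(1+N\delta^{1-\eta})$. The last assertion of Lemma \ref{L4} then gives \eqref{M2}. For $\delta>\tau$ both estimates are immediate, because the coefficients are bounded.
\end{proof}

\end{document}
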